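\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Distance functions and Lipschitz-Killing curvatures of complex analytic germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Averaging the Morse formula for the distance to a point near the origin, we give a direct proof of Dutertre's formula, which computes the value of a constructible function on a complex analytic germ from the Lipschitz-Killing curvatures, or the Chern forms, of the strata. The proof uses no kinematic formula, no polar invariant and no induction on the strata. It also gives the global formula for algebraic sets.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Du} Theorem 4.4, Dutertre proved the following formula for a constructible function $\phi$ on a Whitney stratified complex analytic germ $(X,0)\subset(\mathbb{C}^n,0)$:
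$$\phi(0)=\eta(V_0,\phi)+\sum_{i=1}^q\Big[\sum_{e=d_0+1}^{d_i}L_e(V_i)\Big]\eta(V_i,\phi).$$
Here $V_0,\ldots,V_q$ are the strata, $0\in V_0$, $d_i=\dim V_i$, $\eta(V_i,\phi)$ is the normal Morse index, and
$$L_e(V_i)=\lim_{\epsilon\to0}\frac{1}{b_{2e}\epsilon^{2e}}\frac{1}{s_{2n-2e-1}}\int_{V_i\cap B_\epsilon}K_{2d_i-2e}(x)\,dx$$
is the density at $0$ of a Lipschitz-Killing curvature of $V_i$. This density can also be written with Chern forms.

His proof comes from real integral geometry. It starts from the local Gauss-Bonnet formula for subanalytic sets \cite{DuGeo}. The terms that do not appear above are then removed with Sullivan's theorem on links, the local kinematic formulas of \cite{DuSing}, the polar invariants of Comte and Merle \cite{CM} and two inductions on the depth of the strata. This real theory is continued in \cite{DuPolar} and \cite{DuKin}. A complex proof is suggested in \cite{Du}, starting from Loeser's integral formula for the Euler obstruction \cite{Lo}. That formula depends on the theorem of L\^e and Teissier on polar multiplicities \cite{LT}, and one needs the index formula of Brylinski, Dubson and Kashiwara \cite{BDK} to pass from it to an arbitrary $\phi$.

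Our purpose is to prove the formula (Theorem \ref{Main}) without any of these results. For a generic point $a$ near $0$, let $m_i(a)$ be the number of critical points of $|x-a|^2$ on $V_i$, counted with signs. Stratified Morse theory gives
$$\phi(0)=\sum_{i=0}^q m_i(a)\,\eta(V_i,\phi),$$
and we take the mean value of this equality over $a\in B_\epsilon$. The integral of $m_i$ is the integral of the Jacobian of $(x,v)\mapsto x+v$ over the part $\{|x+v|\le\epsilon\}$ of the normal bundle of $V_i$. Since $x$ and $v$ are almost orthogonal, this part is almost $\{|x|^2+|v|^2\le\epsilon^2\}$, and integration in $v$ produces $\sum_e L_e(V_i)$. The existence of the limits and their vanishing for $e\le d_0$ follow from one identity: up to sign, each curvature integrand is the sum of the absolute Jacobians of some coordinate projections of the normal bundle. From singularity theory we use only the general facts on Whitney stratifications and subanalytic sets stated in Section 3. They also underlie \cite{Du}, and none of them involves curvature.

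Several ingredients are borrowed. The Jacobian of $x+v$ is the one in Weyl's tube formula \cite{We}, and the symmetry of the principal curvatures of a complex submanifold is the observation of Andreotti and Frankel (see \cite{Mi}, Sections 6 and 7). Turning a mean number of critical points into a curvature integral is the classical exchange principle (see \cite{LS}). The Morse formula above is a form of Kashiwara's local index formula (\cite{Ka}, see also \cite{Sc} Corollary 0.2). The use of coordinate projections imitates the usual way of bounding the volume of an analytic set (see \cite{Le}). For the signs of the curvatures and their relation with Chern forms, we refer to Griffiths \cite{Gri} and Gray \cite{Gra}. We include proofs of these ingredients in the form that we need.

Our notation is close to that of \cite{Du}:
\begin{itemize}
\item $b_k$ and $s_k$ denote the volumes of the $k$-dimensional unit ball and unit sphere, so that $b_{2k}=\pi^k/k!$ and $s_{k-1}=kb_k$,
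\item $B_\epsilon(a)$ and $S_\epsilon(a)$ denote the closed ball and the sphere with center $a$ and radius $\epsilon$, and the center is omitted when it is $0$,
\item $\langle\ ,\ \rangle$ is the real scalar product of $\mathbb{C}^n=\mathbb{R}^{2n}$, while the dimension of a complex space is its complex dimension,
\item $x_I=(x_j)_{j\in I}$ for $x\in\mathbb{C}^n$ and $I\subset\{1,\ldots,n\}$.
\end{itemize}

Section 2 contains two pointwise identities for complex submanifolds, and Section 3 lists the results that we quote. The formula is proved in Section 4, where we also recover its corollary on the Euler obstruction. In Section 5, we apply the same argument at infinity.

\section{Lipschitz-Killing curvatures of a complex submanifold}

Let $V\subset\mathbb{C}^n$ be a complex submanifold of dimension $d$ and let
$$NV=\{(x,v)\in V\times\mathbb{C}^n \mid v\in T_xV^\perp\}$$
be its normal bundle, with the measure $dv\,dx$. The tangent vectors to $NV$ at $(x,v)$ are the vectors
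\begin{equation}\label{Tangent}
(\xi,\,w-A\xi),\qquad \xi\in T_xV,\quad w\in T_xV^\perp,
\end{equation}
where $A=A_{x,v}$ is the symmetric endomorphism of $T_xV$ associated with the second fundamental form $II_{x,v}$. In the coordinates $(\xi,w)$ the measure $dv\,dx$ is the euclidean one, so we compute Jacobians in these coordinates.

Let $\sigma_k(x,v)$ be the $k$-th elementary symmetric function of the eigenvalues of $A$. The Lipschitz-Killing curvature $K_k(x)$ is the integral of $\sigma_k(x,v)$ over the unit sphere of $T_xV^\perp$. For $e\in\{0,\ldots,d\}$, we write
$$k_e(x)=\frac{K_{2d-2e}(x)}{s_{2n-2e-1}}.$$
If $d=n$, this quotient is by convention $1$ for $e=n$ and $0$ otherwise. Since $\sigma_k$ is homogeneous of degree $k$ in $v$, we have
\begin{equation}\label{Fibre}
\int_{|v|\le\rho}\sigma_{2d-2e}(x,v)\,dv=b_{2n-2e}\,\rho^{2n-2e}\,k_e(x).
\end{equation}

In suitable unitary coordinates centered at $x$, $V$ is the graph of a holomorphic map $(g_\alpha(z_1,\ldots,z_d))_{1\le\alpha\le n-d}$ that vanishes at $0$ together with its differential. Then $II_{x,v}={\rm Re}\sum_\alpha\bar v_\alpha\,{\rm Hess}_0\,g_\alpha$, that is
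\begin{equation}\label{Graph}
\overline{(A\xi)_j}=\theta_j(\xi),\quad\hbox{where }\ \theta_j=\sum_\alpha\bar v_\alpha\theta_{\alpha j}\ \hbox{ and }\ \theta_{\alpha j}=d\Big(\frac{\partial g_\alpha}{\partial z_j}\Big)(0).
\end{equation}
So $A$ is antilinear. If $u$ is an eigenvector with eigenvalue $\mu$, then $\sqrt{-1}\,u$ is an eigenvector with eigenvalue $-\mu$, and $A$ preserves the orthogonal complement of $\mathbb{C}u$. Hence the eigenvalues of $A$ are $\pm\mu_1,\ldots,\pm\mu_d$, and $|A\xi|^2=\sum\mu_j^2|\xi_j|^2$ in a unitary basis of eigenvectors. In particular,
\begin{equation}\label{Sign}
\prod_{j=1}^d(t+\mu_j^2)=\sum_{e=0}^d(-1)^{d-e}\sigma_{2d-2e}\,t^e.
\end{equation}

We consider the following maps from $NV$ to $\mathbb{C}^n$:
$$E(x,v)=x+v,\qquad p_{I,J}(x,v)=(x_I,v_J)\quad\hbox{for } |I|+|J|=n.$$

\begin{lemma}\label{Jacobians}
We have ${\rm Jac}\,E=\det({\rm Id}-A)=\sum_{e=0}^d\sigma_{2d-2e}$. Furthermore, for $e\in\{0,\ldots,d\}$,
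$$(-1)^{d-e}\sigma_{2d-2e}=\sum_{|I|=e,\ |J|=n-e}|{\rm Jac}\,p_{I,J}|.$$
\end{lemma}
\begin{proof}
By (\ref{Tangent}), $dE(\xi,w)=({\rm Id}-A)\xi+w$. This gives the first assertion, because $\sigma_k=0$ for odd $k$.

Conjugating $w$ in the source and $v_J$ in the target does not change $|{\rm Jac}\,p_{I,J}|$. After these conjugations, $dp_{I,J}$ consists of the rows $I$ of $P$ and the rows $J$ of $Q$, where
$$P(\xi,\bar w)=\xi\quad\hbox{and}\quad Q(\xi,\bar w)=\bar w-\overline{A\xi}.$$
The maps $P$ and $Q$ are complex linear, so $|{\rm Jac}\,p_{I,J}|$ is the squared modulus of the complex determinant of these rows. By the Cauchy-Binet formula,
$$\sum_{I,J}t^{|I|}\,|{\rm Jac}\,p_{I,J}|=\det(tP^*P+Q^*Q).$$
The right-hand side is the determinant of the hermitian form $t|\xi|^2+|A\xi|^2+|w|^2$, which is $\prod_j(t+\mu_j^2)$. We conclude with (\ref{Sign}).
\end{proof}

The next identity is classical (\cite{Gri}, \cite{Gra}) and serves only to rewrite the final formula. We check it with Gaussian moments, a device used for real submanifolds in \cite{AT}. Let ${\rm ch}_k(V)$ be the $k$-th Chern form of $V$ and let $\kappa(V)$ be its K\"ahler form, normalized by $\kappa(V)^d=d!\,dx$.

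\begin{lemma}\label{Chern}
For $e\in\{0,\ldots,d\}$, we have $k_e(x)\,dx=\frac{1}{e!}\,{\rm ch}_{d-e}(V)\wedge\kappa(V)^e$.
\end{lemma}
\begin{proof}
The case $d=n$ is clear, so we assume that $d<n$ and put $k=d-e$. In the coordinates of (\ref{Graph}), the metric is $h_{jl}=\delta_{jl}+\sum_\alpha\partial_jg_\alpha\,\overline{\partial_lg_\alpha}$. Its curvature matrix at $x$ is $\Theta_{jl}=-\partial\bar\partial h_{jl}=-\sum_\alpha\theta_{\alpha j}\wedge\bar\theta_{\alpha l}$, and ${\rm ch}_k(V)$ is the sum of the principal $k\times k$ minors of $\frac{\sqrt{-1}}{2\pi}\Theta$.

Let $\mathbb{E}$ denote the mean value in $v$ for the measure $\pi^{d-n}e^{-|v|^2}dv$. The moment $\mathbb{E}[\bar v_{\alpha_1}v_{\gamma_1}\cdots\bar v_{\alpha_k}v_{\gamma_k}]$ is the number of permutations $\tau$ such that $\gamma_l=\alpha_{\tau(l)}$ for all $l$. Since permuting the $1$-forms $\bar\theta$ by $\tau$ introduces the sign of $\tau$, we get
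$$\mathbb{E}\Big[\bigwedge_{j\in S}\theta_j\wedge\bar\theta_j\Big]=\det(-\Theta_{jl})_{j,l\in S}\qquad\hbox{for } S\subset\{1,\ldots,d\}.$$
Therefore the form $\beta=\frac{\sqrt{-1}}{2}\sum_j\theta_j\wedge\bar\theta_j$ satisfies $\mathbb{E}[\beta^k/k!]=(-\pi)^k{\rm ch}_k(V)$. But $\beta$ is the $(1,1)$-form of the hermitian form $|A\xi|^2$, so (\ref{Sign}) gives $\beta^k\wedge\kappa(V)^e=k!\,e!\,(-1)^k\sigma_{2k}\,dx$. It follows that
$$\frac{1}{e!}\,{\rm ch}_k(V)\wedge\kappa(V)^e=\pi^{-k}\,\mathbb{E}[\sigma_{2k}]\,dx.$$
In polar coordinates, $\pi^{-k}\,\mathbb{E}[\sigma_{2k}]=\frac{(n-e-1)!}{2\pi^{n-e}}K_{2k}(x)=k_e(x)$.
\end{proof}

\section{Complex link, constructible functions and subanalytic sets}

Let $X$ be a small representative of a reduced complex analytic germ $(X,0)$, closed in an open set $U\subset\mathbb{C}^n$. We do not assume that it is equidimensional. Let $X=\cup_{i=0}^qV_i$ be a complex analytic Whitney stratification with connected strata, such that $0\in V_0$ and $0\in\overline{V_i}$ for all $i$. We put $d_i=\dim V_i$.

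\subsection{The complex link}
A vector $v$ is \emph{degenerate} at $x\in V_i$ if $(x,v)\in\overline{NV_j}$ for some $j\ne i$, that is, if $v$ is orthogonal to a limit at $x$ of tangent spaces to another stratum. Such a vector lies in $T_xV_i^\perp$ by Whitney's condition (a). The following fact (\cite{Te}, Proposition 1.2.1, p.~461) is what allows one to define the complex link at every point.
\begin{itemize}
\item[(A)] \emph{For every $x\in V_i$, the degenerate vectors at $x$ form a set of measure zero in $T_xV_i^\perp$.}
\end{itemize}
The complex link of $V_i$ is $\mathcal{L}_{V_i}=X\cap N\cap B_\epsilon(x)\cap\{\ell=\ell(x)+\delta\}$. Here $N=x+T_xV_i^\perp$, $\ell$ is the complex linear form with real part $\langle\,\cdot\,,v\rangle$ for a non-degenerate $v\in T_xV_i^\perp$, and $0<|\delta|\ll\epsilon\ll1$. Its topological type depends only on the stratum (\cite{GM}, Part II, Chapter 2).

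\subsection{Constructible functions and Morse theory}
A function $\phi:X\to\mathbb{Z}$ is constructible if it is constant on the strata. Its normal Morse index $\eta(V_i,\phi)$ is the Euler characteristic, weighted by $\phi$, of the pair $(X\cap N\cap B_\epsilon(x),\mathcal{L}_{V_i})$. It is linear in $\phi$. If $Z$ is a closed union of strata, then $\eta(V_i,{\bf 1}_Z)$ is $1-\chi(\mathcal{L}_{V_i}\cap Z)$ when $V_i\subset Z$, and $0$ otherwise. These functions ${\bf 1}_Z$ generate all the constructible functions.

Let $f:U\to\mathbb{R}$ be smooth. A critical point $x$ of $f_{|V_i}$ is a \emph{Morse point} if the Hessian of $f_{|V_i}$ at $x$ is invertible and $\nabla f(x)$ is not degenerate. Its \emph{sign} is the sign of the determinant of this Hessian. We use the main theorems of stratified Morse theory (\cite{GM}, I.3.7 and II.2.4--2.5) only at the level of Euler characteristics.
\begin{itemize}
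\item[(B)] \emph{Assume that $X\cap\{f\le c\}$ is compact and that all the critical points in this set are Morse points lying in $\{f<c\}$. Then they are finite in number. If $m_i$ is the sum of the signs of those in $V_i$, then for every closed union of strata $Z$,}
$$\chi(Z\cap\{f\le c\})=\sum_{i=0}^q m_i\,\eta(V_i,{\bf 1}_Z).$$
\end{itemize}
The critical values need not be distinct, since one can separate them by adding small constants to $f$ near the critical points. We will also use Thom's first isotopy lemma and the local conic structure of Whitney stratified sets (\cite{GM}, I.1.4--1.5).

\subsection{Subanalytic sets}
Up to conjugation of $v$, $\overline{NV_i}$ is the conormal space of $\overline{V_i}$, an analytic subset of $U\times\mathbb{C}^n$, and $NV_i$ is the part of it that lies over $V_i$. So $NV_i$ is subanalytic in $U\times\mathbb{C}^n$. Hardt's triviality theorem (\cite{Ha}, \cite{DM}) gives the following.
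\begin{itemize}
\item[(C)] \emph{Let $Y\subset\mathbb{R}^k\times\mathbb{R}^l$ be a bounded subanalytic set or a semi-algebraic set. The number of connected components of the fibre $Y_t$ is a bounded function of $t\in\mathbb{R}^k$. Its restriction to any line has finitely many discontinuities.}
\end{itemize}

\section{Constructible functions and curvatures}

We keep the setting of Section 3. Let $\delta(\epsilon)\ge0$ be the smallest number such that $|\langle x,v\rangle|\le\delta(\epsilon)|x||v|$ for all $(x,v)\in\cup_iNV_i$ with $|x|\le\epsilon$. When $x\in V_i$ tends to $0$, the angle between $x$ and $T_xV_i$ tends to $0$. This follows from Whitney's condition (b) if $i\ge1$ and from smoothness if $i=0$. Hence $\lim_{\epsilon\to0}\delta(\epsilon)=0$, and on each $NV_i$ we have
\begin{equation}\label{Orth}
\big|\,|x+v|^2-(|x|^2+|v|^2)\,\big|\le\delta(|x|)\,(|x|^2+|v|^2).
\end{equation}
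We fix $r>0$ so small that $B_{2r}\subset U$, $\delta(2r)\le\frac12$ and $Z\cap B_r$ is contractible for every non-empty closed union of strata $Z$. From now on, we replace each stratum by its intersection with the interior of $B_{2r}$. Then on each $NV_i$,
\begin{equation}\label{Proper}
|x|^2+|v|^2\le2\,|x+v|^2.
\end{equation}

\begin{proposition}\label{Limits}
For $i\in\{0,\ldots,q\}$ and $e\in\{0,\ldots,d_i\}$, the function $k_e$ is integrable on $V_i\cap B_r$ and the limit
$$L_e(V_i)=\lim_{\epsilon\to0}\frac{1}{b_{2e}\epsilon^{2e}}\int_{V_i\cap B_\epsilon}k_e(x)\,dx$$
exists and is finite. It vanishes if $i\ge1$ and $e\le d_0$.
\end{proposition}
\begin{proof}
Let $\Delta$ be the product of the closed unit balls of $\mathbb{C}^e$ and $\mathbb{C}^{n-e}$. For $|I|=e$, $|J|=n-e$, $0<\epsilon\le r$ and $(y,z)\in\Delta$, let $\nu_{I,J}(\epsilon,y,z)$ be the number of connected components of
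$$\{(x,v)\in NV_i \mid |x|\le\epsilon,\ |v|\le1,\ x_I=\epsilon y,\ v_J=z\}.$$
For fixed $\epsilon$, this set is discrete for almost all $(y,z)$ by Sard's theorem, and then $\nu_{I,J}$ is its cardinality. Equality (\ref{Fibre}) with $\rho=1$, Lemma \ref{Jacobians} and the area formula for the maps $p_{I,J}$ give
$$\frac{b_{2n-2e}}{\epsilon^{2e}}\int_{V_i\cap B_\epsilon}(-1)^{d_i-e}k_e(x)\,dx=\sum_{I,J}\int_\Delta\nu_{I,J}(\epsilon,y,z)\,dy\,dz,$$
where all the integrands are non-negative. By (C), $\nu_{I,J}$ is bounded and, for fixed $(y,z)$, constant for small $\epsilon$. So $k_e$ is integrable, and the limit exists by dominated convergence.

Assume now that $i\ge1$ and $e\le d_0$. If $\nu_{I,J}(\epsilon,y,z)\ne0$ for all small $\epsilon$, then by compactness of the unit ball, $z=v_J$ for some $v$ which is degenerate at $0$. Since $n-d_0\le n-e$, the linear map $v\mapsto v_J$ from $T_0V_0^\perp$ to $\mathbb{C}^{n-e}$ is either bijective or not onto. In both cases, (A) shows that these points $z$ form a set of measure zero. Thus $\nu_{I,J}$ tends to $0$ almost everywhere on $\Delta$.
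\end{proof}

Let $f_a(x)=\frac12|x-a|^2$. A point $x\in V_i$ is critical for $f_{a|V_i}$ if and only if $a=E(x,v)$ for some $(x,v)\in NV_i$. In this case $\nabla f_a(x)=-v$ and the Hessian of $f_{a|V_i}$ is ${\rm Id}-A_{x,v}$. We call $a$ \emph{generic} if it is a regular value of $E$ on each $NV_i$ and is not of the form $x+v$ with $v$ degenerate at $x$. By (A) and the theorems of Fubini and Sard, almost every $a$ is generic. For such an $a$, all the critical points of $f_a$ are Morse points. We denote by $m_i(a)$ the sum of the signs of those in $V_i$:
$$m_i(a)=\sum_{(x,v)\in NV_i,\ x+v=a}{\rm sign}\det({\rm Id}-A_{x,v}).$$

\begin{proposition}\label{Morse}
Let $a$ be generic with $|a|<r/2$. The sums $m_i(a)$ are finite and, for every constructible function $\phi$,
$$\phi(0)=\sum_{i=0}^q m_i(a)\,\eta(V_i,\phi).$$
Furthermore, $m_0(a)=1$ if $a$ is small enough.
\end{proposition}
\begin{proof}
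By linearity, we can take $\phi={\bf 1}_Z$, where $Z$ is a non-empty closed union of strata. Then $\phi(0)=1$. For any $a$ with $|a|<r/2$, generic or not, (\ref{Proper}) shows that the critical points of $f_a$ satisfy $|x-a|\le\sqrt2\,|a|<r$. So the spheres $S_r(a)$, $|a|<r/2$, are all transverse to the strata. By the isotopy lemma, $Z\cap B_r(a)$ is homeomorphic to $Z\cap B_r$, and its Euler characteristic is $1$. It remains to apply (B) to $f_a$ with $c=r^2/2$.

On $NV_0$, the map $E$ is a local diffeomorphism at $(0,0)$, where its Jacobian is $1$. By (\ref{Proper}), all the preimages of a small $a$ are close to $(0,0)$. Hence $m_0(a)=1$.
\end{proof}

\begin{proposition}\label{Mean}
For $i\in\{0,\ldots,q\}$, we have
$$\lim_{\epsilon\to0}\frac{1}{b_{2n}\epsilon^{2n}}\int_{B_\epsilon}m_i(a)\,da=\sum_{e=0}^{d_i}L_e(V_i).$$
\end{proposition}
\begin{proof}
Let $D_\epsilon=\{(x,v)\in NV_i \mid |x|^2+|v|^2\le\epsilon^2\}$. We claim that
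\begin{equation}\label{Round}
\lim_{\epsilon\to0}\frac{1}{b_{2n}\epsilon^{2n}}\int_{D_\epsilon}\sigma_{2d_i-2e}\,dv\,dx=L_e(V_i).
\end{equation}
If $e=n$, this is the definition of $L_n(V_i)$. If $e<n$, we put $M(\epsilon)=\int_{V_i\cap B_\epsilon}k_e\,dx$. By (\ref{Fibre}) and Fubini's theorem,
\begin{align*}
\frac{1}{\epsilon^{2n}}\int_{D_\epsilon}\sigma_{2d_i-2e}\,dv\,dx
&=\frac{b_{2n-2e}}{\epsilon^{2e}}\int_{V_i\cap B_\epsilon}\Big(1-\frac{|x|^2}{\epsilon^2}\Big)^{n-e}k_e(x)\,dx\\
&=b_{2n-2e}\int_0^1\frac{M(\epsilon\sqrt t)}{\epsilon^{2e}}\,(n-e)(1-t)^{n-e-1}dt.
\end{align*}
By Proposition \ref{Limits}, $M(\epsilon\sqrt t)/\epsilon^{2e}$ tends to $b_{2e}t^eL_e(V_i)$. Its absolute value is at most $|M(\epsilon)|/\epsilon^{2e}$, because $k_e$ has constant sign. By dominated convergence, the last expression tends to
$$b_{2n-2e}\,b_{2e}\,\frac{e!\,(n-e)!}{n!}\,L_e(V_i)=b_{2n}L_e(V_i),$$
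which proves the claim.

Now let $D'_\epsilon=\{(x,v)\in NV_i \mid |x+v|\le\epsilon\}$. By (\ref{Orth}) and (\ref{Proper}), for small $\epsilon$,
$$D_{\epsilon/\sqrt{1+\delta(2\epsilon)}}\subset D'_\epsilon\subset D_{\epsilon/\sqrt{1-\delta(2\epsilon)}}.$$
The function $\sigma_{2d_i-2e}$ has constant sign and $\delta(2\epsilon)$ tends to $0$. So this function is integrable on $D'_\epsilon$, and (\ref{Round}) remains true with $D'_\epsilon$ in place of $D_\epsilon$. This ends the proof, since the area formula for $E$ and Lemma \ref{Jacobians} give
\[
\int_{B_\epsilon}m_i(a)\,da=\int_{D'_\epsilon}\det({\rm Id}-A)\,dv\,dx=\sum_{e=0}^{d_i}\int_{D'_\epsilon}\sigma_{2d_i-2e}\,dv\,dx.\qedhere
\]
\end{proof}

Dutertre's formula follows at once.

\begin{theorem}\label{Main}
For every constructible function $\phi:X\to\mathbb{Z}$, we have
$$\phi(0)=\eta(V_0,\phi)+\sum_{i=1}^q\Big[\sum_{e=d_0+1}^{d_i}L_e(V_i)\Big]\eta(V_i,\phi),$$
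where
\begin{align*}
L_e(V_i)&=\lim_{\epsilon\to0}\frac{1}{b_{2e}\epsilon^{2e}}\frac{1}{s_{2n-2e-1}}\int_{V_i\cap B_\epsilon}K_{2d_i-2e}(x)\,dx\\
&=\lim_{\epsilon\to0}\frac{1}{e!\,b_{2e}\epsilon^{2e}}\int_{V_i\cap B_\epsilon}{\rm ch}_{d_i-e}(V_i)\wedge\kappa(V_i)^e.
\end{align*}
\end{theorem}
\begin{proof}
We take the mean value over $a\in B_\epsilon$ in Proposition \ref{Morse} and let $\epsilon$ tend to $0$. The coefficient of $\eta(V_0,\phi)$ is $1$. For $i\ge1$, the coefficient of $\eta(V_i,\phi)$ is given by Proposition \ref{Mean}, and its terms with $e\le d_0$ vanish by Proposition \ref{Limits}. The two expressions of $L_e(V_i)$ agree by Lemma \ref{Chern}.
\end{proof}

The same critical points compute the Euler obstruction, by an argument used in \cite{STV} for holomorphic functions. This gives Corollary 4.5 of \cite{Du} directly from MacPherson's definition.

\begin{corollary}\label{Euler}
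If $X$ has pure dimension $d>d_0$, then
$${\rm Eu}_X(0)=\sum_{e=d_0+1}^d\lim_{\epsilon\to0}\frac{1}{b_{2e}\epsilon^{2e}}\int_{X_{\rm reg}\cap B_\epsilon}k_e(x)\,dx.$$
\end{corollary}
\begin{proof}
A point of the Nash transform of $X$ is a pair $(x,T)$, where $T$ is a limit at $x$ of tangent spaces to $X_{\rm reg}$. The orthogonal projection of $x-a$ on $T$ defines a section $\omega_a$ of the Nash bundle. By definition \cite{Ma}, ${\rm Eu}_X(0)$ is the obstruction to extending $\omega_0$ without zeros from the part over $S_r$ to the part over $B_r$. If $\omega_a(x,T)=0$, then $a-x$ is normal to the stratum of $x$ by condition (a), so $|x|\le\sqrt2\,|a|$ by (\ref{Proper}). Therefore we can replace $\omega_0$ with $\omega_a$ for any $a$ with $|a|<r/2$.

If $a$ is generic, $\omega_a$ has no zero over a stratum of dimension less than $d$, because $a-x$ would be degenerate. Over a stratum $V_i$ of dimension $d$, it is the gradient of $f_{a|V_i}$. Hence ${\rm Eu}_X(0)=\sum_{d_i=d}m_i(a)$. These strata fill $X_{\rm reg}$ up to a set of measure zero, and we apply Propositions \ref{Mean} and \ref{Limits}.
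\end{proof}

\section{The global formula}

In this section, $X=\cup_{i=0}^qV_i\subset\mathbb{C}^n$ is a complex algebraic set with an algebraic Whitney stratification whose strata are connected. For $\phi=\sum n_i{\bf 1}_{V_i}$, we put $\chi(X,\phi)=\sum n_i\chi(V_i)$. The Euler characteristic is additive for complex algebraic sets, so $\chi(X,{\bf 1}_Z)=\chi(Z)$ for a closed union of strata $Z$. Averaging over large balls, we obtain Theorem 5.2 of \cite{Du}.

\begin{theorem}
For every constructible function $\phi:X\to\mathbb{Z}$, we have
$$\chi(X,\phi)=\sum_{i=0}^q\Big[\sum_{e=0}^{d_i}\lim_{R\to+\infty}\frac{1}{b_{2e}R^{2e}}\int_{V_i\cap B_R}k_e(x)\,dx\Big]\eta(V_i,\phi).$$
\end{theorem}
\begin{proof}
The sets $NV_i$ are semi-algebraic. So the first part of the proof of Proposition \ref{Limits} and the proof of (\ref{Round}) apply without change when $\epsilon=R$ tends to $+\infty$.

Let $0<\delta<1$. The set of $(x,v)\in NV_i$ such that $|v|=1$ and $|\langle x,v\rangle|>\delta|x|$ is bounded. Otherwise it would contain a semi-algebraic arc $(x(t),v(t))$ going to infinity. By Puiseux expansion, $x/|x|$ and $x'/|x'|$ would have the same limit, which contradicts $\langle x',v\rangle=0$. Hence there is a constant $C$, depending on $\delta$, such that on each $NV_i$,
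$$\big|\,|x+v|^2-(|x|^2+|v|^2)\,\big|\le\delta\,(|x|^2+|v|^2)+C.$$
In particular, the critical points of $f_a$ form a bounded set. For generic $a$, (B) with $c$ large then gives $\chi(X,\phi)=\sum_i m_i(a)\,\eta(V_i,\phi)$.

The same inequality shows that $D_{R_-}\subset D'_R\subset D_{R_+}$ for large $R$, where $R_\pm^2=(R^2\pm C)/(1\mp\delta)$. We take the mean value over $a\in B_R$ as in Proposition \ref{Mean}, let $R$ tend to $+\infty$, and then let $\delta$ tend to $0$.
\end{proof}

\end{document}
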